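# POISSON–VORONOI APPROXIMATION BY GROWING BALLS

Claude

*Autonomous unpublished manuscript*

Let $v_X(K)$ be the Poisson–Voronoi approximation of a convex body $K\subset\mathbb R^d$. Heveling and Reitzner found the expectations of $V(v_X(K))$ and $V(K\triangle v_X(K))$ and bounded their variances and tails. A short proof of their two theorems is given. The Voronoi cells are grown from their nuclei at unit speed, and the moment generating function is differentiated with respect to the radius. This one computation yields both variance bounds and both tail bounds, and it removes the logarithmic factor from the latter. The only results quoted in the proof are the formulas of Mecke and Cauchy.

**1. Introduction.** Consider a stationary Poisson point process $X$ in $\mathbb R^d$, $d\ge1$, with intensity $\lambda>0$, and a compact convex set $K$ with interior points. The Voronoi cell of a nucleus $x\in X$ consists of the locations having $x$ as a nearest point in $X$. The cells with nucleus in $K$ together form the *Poisson–Voronoi approximation* $v_X(K)$. It was introduced by Khmaladze and Toronjadze [6], and Penrose [9] proved its consistency for all bounded Borel sets.

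The quantitative theory begins with two theorems of Heveling and Reitzner [4], which we reprove with explicit constants. Write $V$ for volume, $S$ for surface area and $\kappa_d$ for the volume of the unit ball. Put

$$\sigma^2=\lambda^{-1-1/d}S(K),\qquad c_d=6\cdot2^d,\qquad c_d'=2^{-4}3^{-2d}d^{-d-1/2},$$

and let $\Lambda(K)$ be the least $\lambda\ge2$ with $\lambda^{1-1/d}S(K)\ge1$. (For $d=1$ we have $S(K)=2$ and $\Lambda(K)=2$.)

THEOREM 1. *For every $\lambda>0$,*

$$\mathbb EV(v_X(K))=V(K)\qquad\text{and}\qquad \operatorname{Var}V(v_X(K))\le c_d\lambda^{-1-1/d}S(K).$$

*For $\lambda\ge\Lambda(K)$, $k\ge2$ and $t\ge0$,*

$$\mathbb P\big(|V(v_X(K))-V(K)|\ge t\sigma\big)\le 2e^{-c_d't^2(k\ln\lambda)^{-1-1/d}}+16\sqrt d\,\lambda^{-k+1}S(K).$$

In the volume difference, errors on the two sides of the boundary cancel. The second theorem concerns their sum.

THEOREM 2. *With $c_{\mathbb E}=2d^{-2}\kappa_{d-1}\kappa_d^{-1-1/d}\Gamma(1/d)$,*

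$$\mathbb EV(K\triangle v_X(K))=c_{\mathbb E}\lambda^{-1/d}S(K)\big(1+O(\lambda^{-1/d})\big),\tag{1}$$

*where the implied constant depends only on $d$ and the inradius of $K$. For every $\lambda>0$,*

$$\operatorname{Var}V(K\triangle v_X(K))\le c_d\lambda^{-1-1/d}S(K).$$

*For $\lambda\ge\Lambda(K)$, $k\ge2$ and $t\ge0$,*

$$\mathbb P\big(|V(K\triangle v_X(K))-\mathbb EV(K\triangle v_X(K))|\ge t\sigma\big)\le 2e^{-c_d't^2(k\ln\lambda)^{-1-1/d}}+16\sqrt d\,\lambda^{-k+1}S(K).$$

REMARK 1. The value of $c_{\mathbb E}$ printed in [4] is too large by the factor $d\kappa_d$, the normalizing constant in Cauchy's formula. The corrected value above agrees with Reitzner, Spodarev and Zaporozhets [10].

REMARK 2. The proof gives a stronger tail estimate. If $F$ is either $V(v_X(K))-V(K)$ or $V(K\triangle v_X(K))$, then for all $\lambda>0$ and $t\ge0$,

$$\mathbb P(|F-\mathbb EF|\ge t\sigma)\le2\exp\Big(-2^{-d-2}\min\Big\{\frac{t^2}3,\ t\sqrt{\lambda^{1-1/d}S(K)}\Big\}\Big).\tag{2}$$

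This inequality and the variance bounds extend to bounded sets of finite perimeter; see Remark 3.

In [4] the variances are bounded by proving a jackknife inequality for Poisson processes and then applying Hadwiger's theorem to a valuation built from Delaunay edges. The tails need a separate argument, which applies McDiarmid's inequality conditionally on a family of cubes being occupied and then removes the conditioning. The Poincaré inequality of Wu [14] (see also Last and Penrose [7]) can replace the jackknife inequality, but the effect of an added point must still be estimated. Other proofs of variance bounds use direct moment expansions [10], the Wiener–Itô chaos expansion (Schulte [12]) or stabilization (Thäle and Yukich [13]). Deviation bounds for general stabilizing functionals have been obtained from cumulant expansions [1]. We know of no second proof of the tail estimates of [4].

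Our argument treats variances and tails together. Let a ball grow around each point of $X$, and let $F_r$ be the part of $F$ collected up to radius $r$. Conditioning on a location $z$ being reached at radius $r$ changes $X$ only within distance $r$ of $z$. This may change $F$ by an arbitrarily large amount, but it changes $F_r$ by at most the volume of a ball of radius $2r$. That deterministic bound controls $\frac{d}{dr}\ln\mathbb Ee^{sF_r}$, and it remains to integrate over $r$.

Several ingredients are known. Writing the volumes as integrals over locations is standard [4, 10, 12]. The expectations are computed from translates of $K$ as in [10], and the error in (1) is bounded by a variant of the chord length argument in [4]. Comparing a conditioned configuration with the original one to get a differential inequality for a moment generating function is an idea found in Janson [5] and in the size bias method of Ghosh and Goldstein [3]. There the derivative is taken in $s$. The step for which we know no earlier source is to differentiate in the radius instead, which makes the coupling bounded.

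We write $B(z,r)$ for the open ball with center $z$ and radius $r$, $B^d$ for the closed unit ball, and $\omega$ for the uniform probability measure on $S^{d-1}$. The *Mecke formula* ([8], Theorem 4.1) states that for measurable $f\ge0$,

$$\mathbb E\sum_{y\in X}f(X,y)=\lambda\int_{\mathbb R^d}\mathbb Ef(X\cup\{y\},y)\,dy.$$

*Cauchy's formula* [11] states that the orthogonal projections $K|u^\perp$ satisfy

$$2\int_{S^{d-1}}V_{d-1}(K|u^\perp)\,d\omega(u)=\gamma_dS(K),\qquad\gamma_d=\frac{2\kappa_{d-1}}{d\kappa_d},$$

where $V_{d-1}$ is $(d-1)$-dimensional volume.

**2. Nearest points and translates.** For a nonempty locally finite set $Y$, let $n_Y(z)$ be the point of $Y$ nearest to $z$, with ties broken lexicographically. Ties occur only on countably many hyperplanes. Hence both functionals of Remark 2 have the form

$$F=\int_{\mathbb R^d}h(z,n_X(z))\,dz,$$

with $h(z,y)=\mathbf 1_K(y)-\mathbf 1_K(z)$ for the volume difference and $h(z,y)=|\mathbf 1_K(y)-\mathbf 1_K(z)|$ for the symmetric difference. From now on $F$ and $h$ refer to either case.

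The distance from a fixed location to $X$ has density $p(r)=d\lambda\kappa_dr^{d-1}e^{-\lambda\kappa_dr^d}$. Taking $\lambda\kappa_dr^d$ as a new variable gives, for $j\ge0$ and $a<1$,

$$\int_0^\infty r^je^{a\lambda\kappa_dr^d}p(r)\,dr=\Gamma(1+j/d)\,(\lambda\kappa_d)^{-j/d}(1-a)^{-1-j/d}.\tag{3}$$

Given $n_X(z)=z+ru$, with $r>0$ and $u\in S^{d-1}$, the process is distributed as

$$X^{z,r,u}=(X\setminus B(z,r))\cup\{z+ru\}.$$

The precise form of this familiar fact is as follows.

LEMMA 3. *For $z\in\mathbb R^d$ and bounded measurable $f$,*

$$\mathbb Ef(X,n_X(z))=\int_0^\infty\int_{S^{d-1}}\mathbb Ef(X^{z,r,u},z+ru)\,d\omega(u)\,p(r)\,dr.$$

PROOF. We may assume $f\ge0$. Put $B_y=B(z,\|y-z\|)$. The Mecke formula and the independence of $X\cap B_y$ and $X\setminus B_y$ give

$$\mathbb E\sum_{y\in X}f(X,y)\mathbf 1(X\cap B_y=\varnothing)=\lambda\int_{\mathbb R^d}e^{-\lambda V(B_y)}\,\mathbb Ef\big((X\setminus B_y)\cup\{y\},y\big)\,dy.$$

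In polar coordinates around $z$, the right side is the asserted integral. The sum on the left runs over the points of $X$ nearest to $z$, and the case $f=1$ shows that almost surely there is only one. □

The set $K$ enters the estimates only through the function

$$g(r)=\int_{S^{d-1}}\int_{\mathbb R^d}|h(z,z+ru)|\,dz\,d\omega(u)=\int_{S^{d-1}}V\big(K\triangle(K-ru)\big)\,d\omega(u).$$

LEMMA 4. *If $K$ has inradius $\rho$, then for all $r>0$,*

$$\gamma_dS(K)\,r\Big(1-\frac{d}{2\rho}\,r\Big)\le g(r)\le\gamma_dS(K)\,r.$$

PROOF. A line with direction $u$ that meets $K$ in a chord of length $l$ meets $K\triangle(K-ru)$ in a set of length $2\min(l,r)$. Thus $V(K\triangle(K-ru))\le2rV_{d-1}(K|u^\perp)$, and Cauchy's formula gives the upper bound.

For the lower bound we may assume that $\rho B^d\subset K$ and $\theta=r/(2\rho)<1$. By convexity, $(1-\theta)K+\frac r2B^d\subset K$. So $l\ge r$ for every line meeting $(1-\theta)K$, and

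$$V(K\triangle(K-ru))\ge2r(1-\theta)^{d-1}V_{d-1}(K|u^\perp).$$

Now use $(1-\theta)^{d-1}\ge1-\theta d$ and Cauchy's formula. □

**3. An estimate for the moment generating function.** For a nonempty locally finite set $Y$, define

$$F_r(Y)=\int_{\mathbb R^d}h(w,n_Y(w))\,\mathbf 1(\operatorname{dist}(w,Y)<r)\,dw,\tag{4}$$

and write $F_r=F_r(X)$, so that $F_0=0$ and $F_\infty=F$. For finite $r$ the integrand vanishes outside $K+rB^d$, and hence $|F_r(Y)|\le V(K+rB^d)$. By Lemma 3 and Fubini's theorem, for $0\le b\le\infty$,

$$\mathbb EF_b=\int_0^b\int_{S^{d-1}}\int_{\mathbb R^d}h(z,z+ru)\,dz\,d\omega(u)\,p(r)\,dr.\tag{5}$$

The integral converges absolutely because $g\le2V(K)$. In particular $V(K\triangle v_X(K))$ is integrable, and by dominated convergence $F_b\to F$ almost surely and in $L^1$ as $b\to\infty$.

THEOREM 5. *For every real $s$,*

$$\ln\mathbb Ee^{s(F-\mathbb EF)}\le|s|\int_0^\infty\big(e^{|s|\kappa_d(2r)^d}-1\big)\,g(r)\,p(r)\,dr.$$

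PROOF. Put $\varphi(r)=\mathbb Ee^{sF_r}$. On bounded intervals $\varphi$ is bounded and bounded away from zero.

We first compare $X^{z,r,u}$ with $X$. The integrand of (4) at $w$ is determined by $Y\cap B(w,r)$, and the two configurations agree outside the closure of $B(z,r)$. So they give the same integrand when $\|w-z\|\ge2r$. At any other $w$ the two integrands differ by at most one, since both lie in $\{0,1\}$ or both lie in $\{-1,0\}$. Therefore

$$|F_r(X^{z,r,u})-F_r(X)|\le\kappa_d(2r)^d.$$

It follows that the ratio $q(z,r,u)=\mathbb Ee^{sF_r(X^{z,r,u})}/\varphi(r)$ lies between $e^{-|s|\kappa_d(2r)^d}$ and $e^{|s|\kappa_d(2r)^d}$, so

$$|q(z,r,u)-1|\le e^{|s|\kappa_d(2r)^d}-1.\tag{6}$$

Next we let the radius grow. For fixed $X$, the function $r\mapsto F_r$ is the distribution function of the image of the signed measure $h(z,n_X(z))\,dz$ under $z\mapsto\operatorname{dist}(z,X)$. It has locally bounded variation. It is also continuous, because each level set of $\operatorname{dist}(\cdot,X)$ lies in countably many spheres. For finite $b$ the chain rule gives

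$$e^{sF_b}-1=s\int_0^be^{sF_r}\,dF_r=s\int_{\mathbb R^d}h(z,n_X(z))\,\mathbf 1(\operatorname{dist}(z,X)<b)\,e^{sF_{\operatorname{dist}(z,X)}}\,dz.$$

The last integrand is uniformly bounded and vanishes outside $K+bB^d$. Take expectations and apply Lemma 3 for each $z$, with $f(Y,y)=h(z,y)\mathbf 1(\|y-z\|<b)\,e^{sF_{\|y-z\|}(Y)}$. This yields

$$\varphi(b)=1+s\int_0^b\varphi(r)\int_{S^{d-1}}\int_{\mathbb R^d}h(z,z+ru)\,q(z,r,u)\,dz\,d\omega(u)\,p(r)\,dr.$$

Thus $\varphi$ is locally absolutely continuous, and integrating $\varphi'/\varphi$ gives

$$\ln\varphi(b)=s\int_0^b\int_{S^{d-1}}\int_{\mathbb R^d}h(z,z+ru)\,q(z,r,u)\,dz\,d\omega(u)\,p(r)\,dr.$$

By (5), the same expression with $1$ in place of $q$ equals $s\mathbb EF_b$. Subtracting and using (6), we obtain

$$\ln\mathbb Ee^{s(F_b-\mathbb EF_b)}\le|s|\int_0^b\big(e^{|s|\kappa_d(2r)^d}-1\big)\,g(r)\,p(r)\,dr.$$

Let $b\to\infty$ and apply Fatou's lemma. □

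COROLLARY 6. *If $|s|\le2^{-d-1}\lambda$, then*

$$\mathbb Ee^{s(F-\mathbb EF)}\le e^{c_d\sigma^2s^2/2}.$$

PROOF. Put $a=2^d|s|/\lambda\le\frac12$, and note that $c_{\mathbb E}=\gamma_d\kappa_d^{-1/d}\Gamma(1+1/d)$. Theorem 5, the upper bound in Lemma 4, and (3) with $j=1$ give

$$\ln\mathbb Ee^{s(F-\mathbb EF)}\le|s|\,c_{\mathbb E}\lambda^{-1/d}S(K)\big((1-a)^{-1-1/d}-1\big).$$

The last factor is at most $(1-a)^{-2}-1$, which by convexity is at most $6a$ on $[0,\frac12]$. So the right side is at most $c_{\mathbb E}c_d\sigma^2s^2$.

It remains to see that $c_{\mathbb E}\le\frac12$. The Cauchy–Schwarz inequality gives $\gamma_d=\int|u_1|\,d\omega(u)\le d^{-1/2}$. The unit ball contains a cube of side $2/\sqrt d$, so $\kappa_d^{-1/d}\le\sqrt d/2$. Finally, $\Gamma\le1$ on $[1,2]$. □

**4. Expectations and variances.** For the volume difference, the innermost integral in (5) is $V(K-ru)-V(K)=0$. Hence $\mathbb EV(v_X(K))=V(K)$.

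For the symmetric difference, (5) reads $\mathbb EF=\int_0^\infty g(r)p(r)\,dr$. Lemma 4 and (3), with $a=0$ and $j=1,2$, give

$$0\le c_{\mathbb E}\lambda^{-1/d}S(K)-\mathbb EV(K\triangle v_X(K))\le\frac{d\gamma_d}{2\rho}\,\Gamma(1+2/d)\,(\lambda\kappa_d)^{-2/d}S(K).$$

This proves (1).

In both cases, Corollary 6 applied to $s$ and $-s$ shows that for small $s$,

$$1+\frac{s^2}2\operatorname{Var}F\le\mathbb E\cosh\big(s(F-\mathbb EF)\big)\le e^{c_d\sigma^2s^2/2}.$$

Subtract $1$, divide by $s^2/2$ and let $s\to0$. We get $\operatorname{Var}F\le c_d\sigma^2$, as claimed in both theorems.

**5. Tail estimates.** Choose $s=\min\{t/(c_d\sigma),\,2^{-d-1}\lambda\}$. Markov's inequality and Corollary 6 give

$$\mathbb P(|F-\mathbb EF|\ge t\sigma)\le2e^{-st\sigma+c_d\sigma^2s^2/2}\le2e^{-st\sigma/2}.$$

This is (2), since $\lambda\sigma=\sqrt{\lambda^{1-1/d}S(K)}$.

To reach the form stated in the theorems, let $\lambda\ge\Lambda(K)$ and $k\ge2$. Then $\lambda\sigma\ge1$, $\lambda S(K)\ge1$ and $L=k\ln\lambda>1$. Put $x=t\sqrt{c_d'}$. Since $x\le2^{-d-2}t$, and hence $x^2\le2^{-d-2}t^2/3$, inequality (2) implies

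$$\mathbb P(|F-\mathbb EF|\ge t\sigma)\le2e^{-\min\{x^2,x\}}.$$

If $x\le L$, then $\min\{x^2,x\}\ge x^2/L\ge x^2L^{-1-1/d}$. If $x>L$, the right side is at most $2e^{-L}=2\lambda^{-k}\le2\lambda^{-k+1}S(K)$. In either case,

$$\mathbb P(|F-\mathbb EF|\ge t\sigma)\le2e^{-c_d't^2(k\ln\lambda)^{-1-1/d}}+2\lambda^{-k+1}S(K).$$

This completes the proofs of Theorems 1 and 2. □

REMARK 3. The proof of Theorem 5 applies to any bounded Borel set $A$ in place of $K$. The variance bounds and (2) need in addition only the upper bound of Lemma 4. If $A$ has finite perimeter $\operatorname{Per}(A)>0$, a theorem of Galerne ([2], Theorem 14) states that

$$\ell(u)=\lim_{r\downarrow0}r^{-1}V(A\triangle(A-ru))$$

exists for every $u\in S^{d-1}$ and satisfies $\int\ell\,d\omega=\gamma_d\operatorname{Per}(A)$. By the triangle inequality,

$$V(A\triangle(A-ru))\le mV(A\triangle(A-ru/m))\to r\ell(u)\qquad(m\to\infty).$$

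So $g(r)\le\gamma_d\operatorname{Per}(A)\,r$, and the variance bounds and (2) hold for $A$ with $\operatorname{Per}(A)$ in place of $S(K)$. This covers finite unions of convex bodies, the case raised in Remark 3 of [4].
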